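\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}

\title{Decay of correlations for convex bodies defined by local constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential decay of correlations for bounded continuous spins that interact through arbitrary local convex hard constraints and convex Lipschitz potentials, on $\mathbb Z^d$ and on every graph of subexponential growth. The constraints are only required to leave room for a small cube. No monotonicity, symmetry, strict convexity or small parameter is assumed. We also obtain a spectral gap for the block Gibbs sampler that is uniform in the volume, and uniqueness of the tempered Gibbs measure. This proves, for nondegenerate local polytopes on such graphs, the conjecture of Gamarnik and Smedira that Lebesgue measure on a polytope has decaying correlations. Examples show that the conjecture fails if the growth assumption, or our restriction on boundary conditions, is removed.
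\end{abstract}

\section{Introduction}

Whether convexity prevents long-range order is a question that arises both in statistical mechanics and in the theory of volume computation. The papers closest to this one are \cite{GR,GS}. The classical results concern uniformly convex Hamiltonians, for which the covariance matrix is bounded \cite{BL} and correlations decay exponentially \cite{HS}; see also \cite{Led}. Beyond uniform convexity, ferromagnetic models such as the free field between two walls have been treated by correlation inequalities \cite{MS,Sok,BEF}. We refer to \cite{Vel} for a survey and to \cite{MP} for recent results on integer heights.

These methods do not reach general hard constraints. The uniform measure on a polytope has a Hamiltonian that vanishes on its support, and it usually satisfies no correlation inequality. Still, volumes of convex bodies can be approximated in randomized polynomial time \cite{DFK}, and in discrete models efficient counting goes together with the absence of a phase transition. With this motivation, Gamarnik and Ramanan \cite{GR} studied the polytope given by $x_v\in[0,1]$ and $x_u+x_v\le1$ for adjacent $u,v$. Using monotonicity and an ODE, they proved that on a regular tree it has no phase transition. Gamarnik and Smedira \cite{GS} treated a perturbative truncation of this polytope on graphs of bounded degree. They then conjectured that ``the Gibbs distribution associated with the Lebesgue measure of a polytope exhibits the correlation decay property''. The conjecture is stated without hypotheses, and it needs some. In this paper we prove it on all graphs of subexponential growth, for all nondegenerate local convex constraints.

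We turn to the setting. Let $V$ be the vertex set of an infinite connected graph. Write $B(v,r)$ for the closed ball in the graph distance, $N_a=B(a,1)$, and $\gamma(r)=\sup_v|B(v,r)|$. Our models satisfy the following.
\begin{itemize}
\item[(A.0)] \textbf{(Local convex interaction)} For each $a\in V$ we are given a closed convex set $K_a\subset[-1,1]^{N_a}$ and a convex function $U_a:\R^{N_a}\to\R$ that is $M$-Lipschitz for the supremum norm.
\item[(A.1)] \textbf{(Nondegeneracy)} There is $\rho\in(0,1/2]$ with $[-\rho,\rho]^{N_a}\subset K_a$ for all $a$.
\item[(A.2)] \textbf{(Subexponential growth)} $\gamma(r)<\infty$ for all $r$, and $r^{-1}\log\gamma(r)\to0$.
\end{itemize}
No translation invariance is required. Interactions of any finite range are included by passing to a power of the graph, and vector spins by replacing each vertex with a clique. The cube in (A.1) may be centered at any configuration, after a translation and a rescaling. For instance, the assumptions cover surfaces on $\mathbb Z^d$ with $|x_v|\le L$ and $|\Delta x_v|\le1$, Lipschitz maps from $\mathbb Z^d$ into a Euclidean ball, and strictly feasible local semidefinite constraints on bounded matrices.

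Set $\K=\{x\in\R^V:x_{N_a}\in K_a\text{ for all }a\}$. For finite $\Lambda\subset V$ and $\xi\in\K$, we view the \emph{slice} $\K_\Lambda^\xi=\{x\in\K:x=\xi\text{ off }\Lambda\}$ as a subset of $\R^\Lambda$. When it has positive volume, define
\[
\mu_\Lambda^\xi(dx)=\frac1Z\,e^{-H_\Lambda(x)}\one_{\K_\Lambda^\xi}(x)\,dx_\Lambda,\qquad
H_\Lambda(x)=\sum_{a:\,N_a\cap\Lambda\ne\emptyset}U_a(x_{N_a}),
\]
and put $\mu_\Lambda=\mu_\Lambda^0$. The uniform measure on any polytope that lies between $[-\rho,\rho]^\Lambda$ and $[-1,1]^\Lambda$ and is cut out by local inequalities is of the form $\mu_\Lambda$. Throughout, $C$ and $c$ are positive constants that depend only on $\rho$, $M$ and $\gamma$, and may change from line to line.

\begin{theorem}\label{thm-gap}
Under Assumptions (A.0)--(A.2), for every finite $\Lambda$ and every smooth $f$,
\begin{equation}\label{eq-poincare}
\Var_{\mu_\Lambda}f\le C\,\mu_\Lambda(|\nabla f|^2).
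\end{equation}
Moreover, there is an integer $R=R(\rho)$ such that for all $f\in L^2(\mu_\Lambda)$,
\begin{equation}\label{eq-gap}
\Var_{\mu_\Lambda}f\le C\sum_{v\in\Lambda}\mu_\Lambda\big((f-P_vf)^2\big),
\end{equation}
where $P_v$ is the conditional expectation given the spins outside $B(v,R)$.
\end{theorem}
\noindent Theorem \ref{thm-gap} is proved in Section \ref{sec-tangent}. Inequality \eqref{eq-gap} says that the Gibbs sampler with blocks of a fixed radius relaxes in $O(|\Lambda|)$ updates. It leads to our main result, in which the bound does not depend on the sizes of the two sets.

\begin{theorem}\label{thm-decay}
Assume (A.0)--(A.2). If $f,g\in L^2(\mu_\Lambda)$ depend only on the spins in $A$ and in $A'$ respectively, then
\begin{equation}\label{eq-decay}
|\Cov_{\mu_\Lambda}(f,g)|\le Ce^{-c\dist(A,A')}\sqrt{\Var_{\mu_\Lambda}f\,\Var_{\mu_\Lambda}g}\,.
\end{equation}
\end{theorem}

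We next consider the influence of boundary conditions. With hard constraints, a boundary condition may freeze the whole system, so we have to measure how tight it is. Let $p_a$ be the Minkowski functional of $K_a$, and call
\[
s_a(x)=1-p_a(x_{N_a})
\]
the \emph{slack} at $a$. It is concave, $\rho^{-1}$-Lipschitz for the supremum norm, and takes values in $[0,1]$ on $\K$. Let $\partial\Lambda$ be the set of $a$ such that $N_a$ meets both $\Lambda$ and its complement, and put
\[
\X(\Lambda,\delta)=\{\xi\in\K:\ s_a(\xi)\ge\delta\text{ for all }a\in\partial\Lambda\}.
\]
A probability measure $\nu$ on $\K$ is a \emph{Gibbs measure} if, for each finite $\Lambda$ and $\nu$-almost every $\xi$, the slice $\K_\Lambda^\xi$ has positive volume and $\mu_\Lambda^\xi$ is the conditional law given the spins off $\Lambda$. It is \emph{tempered} if, for some $o\in V$ and all $\epsilon>0$, we have $\nu(\X(B(o,n),e^{-\epsilon n}))\to1$. By (A.2), this holds whenever $\sup_a\nu(s_a^{-q})<\infty$ for some $q>0$.

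\begin{theorem}\label{thm-unique}
Assume (A.0)--(A.2). There is exactly one tempered Gibbs measure $\mu$. It is the limit of $\mu_\Lambda$ as $\Lambda\uparrow V$, and it satisfies \eqref{eq-decay}. Furthermore, for all $o\in V$, $n\ge1$ and $\xi\in\X(B(o,n),e^{-cn})$, and all $f$ with $|f|\le1$ that depend only on the spins in $B(o,n/10)$,
\begin{equation}\label{eq-mixing}
|\mu^\xi_{B(o,n)}(f)-\mu(f)|\le Ce^{-cn}.
\end{equation}
\end{theorem}
\noindent Theorems \ref{thm-decay} and \ref{thm-unique} are proved in Section \ref{sec-decay}. In Section \ref{sec-packing} we show that for packing bodies no restriction on $\xi$ is needed.

\begin{remark}
The recently proved Kannan--Lov\'asz--Simonovits conjecture \cite{BKL} bounds the Poincar\'e constant of a log-concave measure by the norm of its covariance matrix. It does not bound that norm, which is the issue in \eqref{eq-poincare}, and we do not use it. We need only the following older fact \cite{KLS,Bob}: a log-concave probability measure $\pi$ on $\R^m$ has Poincar\'e constant at most $C_0\int|x|^2d\pi$, with $C_0$ universal.
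\end{remark}

\begin{remark}
Our constants deteriorate quickly as $\rho\to0$, and we do not try to optimize them. The results say nothing about unbounded spins, or about particular polytopes on graphs of exponential growth.
\end{remark}

\medskip\noindent\textbf{A note on the method.} We start from the $L^2$ method for log-concave measures, as in \cite{HS,CFM}, and as in \cite{Kla} for convex bodies. It writes a function of mean zero as the divergence of a vector field $u$ that is tangent to the boundary and has a small gradient. Usually the Hessian of the Hamiltonian then controls $u$. Here there may be no Hessian, and we proceed in three steps.
\begin{enumerate}
\item We show that tangency alone controls $u$ by its gradient, uniformly in the dimension (Proposition \ref{prop-tangent}). For one fixed body, inequalities of this kind are classical; see \cite{DV}. The uniformity comes from a contraction of the body that is localized near one site and has bounded Jacobian.
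\item We pass from gradients to block updates. This produces boundary integrals, which are dangerous where slices are thin. A slice can be thin only if three separate shells of constraints are all nearly tight. That event has codimension three, so a Hardy inequality controls it (Lemma \ref{lem-hardy}).
\item We deduce decay of correlations from \eqref{eq-gap} by the detectability lemma of \cite{AALV,AAV}. Boundary conditions are then handled by an exploration, in the spirit of \cite{BM}, that stops at a boundary with uniform slack.
\end{enumerate}

\noindent\textbf{Why the assumptions are needed.} Without (A.1), the constraints could force all spins to be equal. The next two examples concern (A.2) and the restriction on $\xi$. Both are polytopes with the uniform measure.

\begin{example}\label{ex-tree}
On the rooted tree in which every vertex has $20$ children, impose $|x_v|\le1$, and $|x_w-x_v/2|\le3/4$ whenever $w$ is a child of $v$. Then (A.0) and (A.1) hold with $\rho=1/2$. The constant configurations $\pm9/10$ have slack $1/10$ everywhere. Let $m_n$ be the density of the root spin when all spins at depth greater than $n$ equal $9/10$. Then $m_0$ is uniform on $[3/10,1]$, and on $[-1,1]$,
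\[
m_{n+1}=F_n^{20}/Z_n,\qquad F_n(x)=\int_{x/2-3/4}^{x/2+3/4}m_n .
\]
We claim that $m_n\ge1$ on $[1/2,1]$ and that $\int_{-1}^{-1/4}m_n\le10^{-3}$. This is true for $n=0$. If it holds for $n$, then $F_n\ge0.999$ on $[1/2,1]$ and $F_n(x)\le\max(1/2,\,3/4+x/2)$ for $x\le1/2$. Hence $0.49\le Z_n\le0.6$. It follows that $m_{n+1}\ge0.98/0.6$ on $[1/2,1]$ and $\int_{-1}^{-1/4}m_{n+1}\le(5/8)^{20}/0.49<10^{-3}$, which proves the claim. By symmetry, the event that the root spin is at least $1/2$ has probability at least $1/2$ under one boundary condition and at most $10^{-3}$ under the other, for every $n$. So \eqref{eq-mixing} fails.
\end{example}

\begin{example}\label{ex-line}
On $V=\{0,1,2,\dots\}$, impose $|x_v|\le1$ and $2x_{v+1}-x_v\le1$. Then (A.0)--(A.2) hold with $\rho=1/3$. In the variables $z_v=2^v(1-x_v)$, the constraints read $0\le z_v\le2^{v+1}$ and $z_v\le z_{v+1}$. Take for $(z_v)$ the ordered points of a Poisson process of intensity $\lambda$ on $(0,\infty)$, conditioned on the event of positive probability that $z_v\le2^{v+1}$ for all $v$. Given the other points, any finite set of points is uniform on its allowed region, so this is a Gibbs measure. Since $z_v/v\to1/\lambda$, different values of $\lambda$ give different measures. Here the slack at $v$ is of order at most $v2^{-v}$. Thus temperedness is needed in Theorem \ref{thm-unique}, and the threshold $e^{-cn}$ is of the right form.
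\end{example}

\section{Contractions and boundary estimates}\label{sec-contract}

In this section we construct the localized contractions and use them to bound integrals over the boundary of the body. Assumptions (A.0)--(A.2) are in force from now on. Products of vectors are taken coordinatewise. Set
\[
\kappa=1/20,\qquad \alpha=\log(1+\kappa\rho),\qquad \omega_S(v)=e^{-\alpha\dist(v,S)},
\]
where $S\subset V$ is finite and nonempty. By (A.2), $\sum_v\omega_S(v)\le C|S|$. By the choice of $\alpha$,
\begin{equation}\label{eq-slow}
|\omega_S(v)-\omega_S(a)|\le\kappa\rho\,\omega_S(a)\qquad\text{for }v\in N_a .
\end{equation}

\begin{lemma}\label{lem-contract}
Let $0\le\tau\le1-\rho/2$, $\theta=\tau\omega_S$ and $z\in[-\rho/2,\rho/2]^\Lambda$. Define $Tx=x+\theta(z-x)$ on $\Lambda$ and $Tx=x$ off $\Lambda$.

\noindent(a) If $x\in\K$, and either $N_a\subset\Lambda$ or $x$ vanishes off $\Lambda$, then $s_a(Tx)\ge\theta(a)/4$.

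\noindent(b) If $A$ and $TA$ are Borel subsets of a slice $\K_\Lambda^\xi$ of positive volume, then $\mu_\Lambda^\xi(A)\le e^{C\tau|S|}\mu_\Lambda^\xi(TA)$.

\noindent In particular, $T$ maps $\K_\Lambda^0$ into itself, and the image of $\mu_\Lambda$ under $T$ is at most $e^{C\tau|S|}\mu_\Lambda$.
\end{lemma}
\begin{proof}
Extend $z$ by zero. On $N_a$ we have $Tx=(1-\theta(a))x-(\theta-\theta(a))x+\theta z$. The functional $p_a$ is sublinear and at most $\rho^{-1}\|\cdot\|_\infty$. Hence \eqref{eq-slow} gives
\[
p_a(Tx)\le1-\theta(a)+\kappa\theta(a)+\tfrac12(1+\kappa)\theta(a)\le1-\theta(a)/4 .
\]
For (b), the Jacobian of $T$ is $\prod_{v\in\Lambda}(1-\theta(v))\ge\exp(-2\rho^{-1}\sum_v\theta(v))$, and $|H_\Lambda(Tx)-H_\Lambda(x)|\le C\sum_v\theta(v)$ on the slice.
\end{proof}

\subsection{Polytopes and the divergence theorem}\label{sec-polytope}

Until the last paragraph of Section \ref{sec-tangent}, we fix $\Lambda$ and assume that every $K_a$ is a polytope and every $U_a$ is smooth. No constant will depend on the number of facets or on higher derivatives. Write $K=\K_\Lambda^0\subset\R^\Lambda$ and $H=H_\Lambda$, so that $|\partial_vH|\le C$. Let $\E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm for $\mu_\Lambda$, and put $\|h\|_{H^1}^2=\E h^2+\E|\nabla h|^2$.

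List the facets of $K$, without repetition, as $F_i=K\cap\{\ell_i=1\}$ with $\ell_i$ linear. For each $i$ choose one vertex $a_i$ such that $\ell_i\le1$ is one of the inequalities of $K_{a_i}$. By (A.1),
\begin{equation}\label{eq-ell}
|\ell_i(y)|\le\rho^{-1}\max_{v\in N_{a_i}\cap\Lambda}|y_v|.
\end{equation}
Together with \eqref{eq-slow}, this yields
\begin{equation}\label{eq-commute}
|\ell_i(\omega_Sx)-\omega_S(a_i)\ell_i(x)|\le\kappa\,\omega_S(a_i)\qquad\text{for }x\in K .
\end{equation}
Let $\sigma_i$ be the measure on $F_i$ with density $e^{-H}/(Z|\ell_i|)$ with respect to surface measure, where $|\ell_i|\le\rho^{-1}$ is the Euclidean norm. For a vector field $w\in H^1(K;\R^\Lambda)$, put $\Div w=\operatorname{div}w-w\cdot\nabla H$. The divergence theorem reads
\begin{equation}\label{eq-div}
\E\Div w=\sum_i\int\ell_i(w)\,d\sigma_i .
\end{equation}

\subsection{A Hardy inequality and a trace inequality}

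Fix an integer $r=r(\rho)\ge3$ with $e^{-\alpha(r-1)}\le\kappa$, and fix $a\in V$. For $k=1,2,3$, define
\[
S_k=\{v:\dist(a,v)\in\{kr,kr+1\}\},\qquad d_k(x)=1-\max\big(\{0\}\cup\{\ell_i(x):a_i\in S_k\}\big).
\]
On $K$, each $d_k$ is piecewise affine, takes values in $[0,1]$, and has $|\nabla d_k|\le\rho^{-1}$. It vanishes exactly on the facets with $a_i\in S_k$. Put $D=d_1+d_2+d_3$, and $D_\eta=D+\eta$ for $\eta\in(0,1]$.

\begin{lemma}\label{lem-hardy}
For every Lipschitz function $h$ on $K$, we have $\|h/D\|\le C\|h\|_{H^1}$.
\end{lemma}
\begin{proof}
Let $w_k(x)=-\omega_{S_k}x$ and $w=\sum_kd_kw_k$. Then $|w_k|+|\Div w_k|\le C$. By \eqref{eq-commute}, $\ell_i(w_k)\le0$ on $F_i$ for all $i$ and $k$. So \eqref{eq-div} gives
\begin{equation}\label{eq-inward}
\E\Div(h^2w/D_\eta^2)\le0 .
\end{equation}
Set $A_{kj}=w_j\cdot\nabla d_k$. At almost every $x$, one of two cases occurs. Either $d_k=1$ and $\nabla d_k=0$, or $\nabla d_k=-\ell_i$ for some $i$ with $a_i\in S_k$ and $\ell_i(x)=1-d_k$. In the second case $A_{kj}=\ell_i(\omega_{S_j}x)$. On $S_k$ we have $\omega_{S_k}=1$, and $\omega_{S_j}\le\kappa$ for $j\ne k$. In both cases, therefore, \eqref{eq-commute} gives
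\[
A_{kk}\ge1-d_k-\kappa,\qquad|A_{kk}|\le1+\kappa,\qquad|A_{kj}|\le\kappa(1+\kappa)\quad(j\ne k).
\]
Consequently,
\[
\Div w=\sum_k(A_{kk}+d_k\Div w_k)\ge3(1-\kappa)-CD,\qquad
w\cdot\nabla D=\sum_{j,k}d_jA_{kj}\le(1+\kappa)(1+2\kappa)D .
\]
Now $3(1-\kappa)-2(1+\kappa)(1+2\kappa)>1/2$; this is where three shells are needed. Since $|w|\le CD$, we get
\[
\Div\frac{h^2w}{D_\eta^2}=\frac{h^2\Div w}{D_\eta^2}-\frac{2h^2\,w\cdot\nabla D}{D_\eta^3}+\frac{2h\,w\cdot\nabla h}{D_\eta^2}
\ge\frac{h^2}{2D_\eta^2}-C\frac{|h|(|h|+|\nabla h|)}{D_\eta}.
\]
By \eqref{eq-inward} and Cauchy--Schwarz, $\|h/D_\eta\|\le C\|h\|_{H^1}$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem-trace}
Let $g$ be a Lipschitz function that does not depend on the spins in $B(a,3r)$. Then for all $h\in H^1(K)$,
\[
\sum_{i:\,a_i=a}\int|gh|\,d\sigma_i\le C\|g\|\,\|h\|_{H^1}.
\]
\end{lemma}
The point is that no derivative of $g$ appears on the right.
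\begin{proof}
By density we may assume that $h$ is Lipschitz. Consider the field
\[
w(x)=-\sum_{k=1}^3\frac{d_k(x)}{D_\eta(x)}\,\one_{B(a,kr)}\,x .
\]
It satisfies $|w|\le C$, $|\Div w|\le C/D_\eta$ and $w\cdot\nabla|g|=0$. Let $x\in F_i$. If $a_i\in S_k$, then $d_k(x)=0$. Otherwise $N_{a_i}$ is contained in $B(a,kr)$ or disjoint from it, so $\ell_i(\one_{B(a,kr)}x)$ equals $1$ or $0$. Thus $\ell_i(w)\le0$ on every $F_i$, and $\ell_i(w)=-D/D_\eta$ on $F_i$ when $a_i=a$. By \eqref{eq-div} and Lemma \ref{lem-hardy},
\[
\sum_{i:\,a_i=a}\int|gh|\frac{D}{D_\eta}\,d\sigma_i\le-\E\Div(|gh|w)\le C\,\E\Big[|g|\Big(\frac{|h|}{D}+|\nabla h|\Big)\Big]\le C\|g\|\,\|h\|_{H^1}.
\]
If $a_i=a$, then $D>0$ almost everywhere on $F_i$, because distinct facets meet in a null set. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Tangent vector fields and the spectral gap}\label{sec-tangent}

The aim of this section is Theorem \ref{thm-gap}. We remain in the setting of Subsection \ref{sec-polytope}, and write $|\nabla u|^2=\sum_v|\nabla u_v|^2$ for a vector field $u$. The first ingredient is a standard consequence of Bochner's formula, whose proof we include in the appendix.

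\begin{lemma}\label{lem-bochner}
Let $\varphi$ be smooth and bounded, with $\E\varphi=0$. There is $u\in H^1(K;\R^\Lambda)$ such that $\Div u=-\varphi$, $\ell_i(u)=0$ almost everywhere on each $F_i$, and $\E|\nabla u|^2\le\E\varphi^2$.
\end{lemma}

The second ingredient replaces uniform convexity.

\begin{prop}\label{prop-tangent}
For every $u\in H^1(K;\R^\Lambda)$,
\[
\E|u|^2\le C\,\E|\nabla u|^2+C\sum_i\int\ell_i(u)^2\,d\sigma_i .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop-tangent}}

By density, we assume that $u$ is smooth. Put $L=\lceil60/\rho\rceil$. For $j\in\Lambda$, let $B=B(j,L+1)\cap\Lambda$, and define
\[
\G_j=\{x\in K:|x_v|\le\rho\text{ for all }v\in B(j,L+3)\setminus B\},
\]
\[
\mathcal E_j=\sum_{v\in B}\E|\nabla u_v|^2+\sum_{i:\,a_i\in B(j,L)}\int\ell_i(u)^2\,d\sigma_i .
\]
The set $\G_j$ is a union of slices $\K_B^x$. By (A.1), each of them lies between $[-\rho,\rho]^B$ and $[-1,1]^B$. For $x\in\G_j$, let $b(x)\in\R^B$ be the Lebesgue average of $u_B=(u_v)_{v\in B}$ over $\K_B^x$, and set
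\[
Y=\big(|b_j|-\tfrac1{15}\|b\|_\infty\big)_+ .
\]
The next lemma says that a nearly constant tangent field cannot be large at the center of $B$ without being much larger somewhere else in $B$.

\begin{lemma}\label{lem-slice}
$\E\big[\one_{\G_j}(|u_B-b|^2+Y^2)\big]\le C\mathcal E_j$.
\end{lemma}
\begin{proof}
Fix a slice $\Omega=\K_B^x$ with $x\in\G_j$. All integrals below are with respect to volume or surface measure in $\R^B$. We apply the Poincar\'e inequality on $\Omega$, and then the divergence theorem to the field $y\mapsto|u_B-b|^2y$, noting that $y\cdot\mathbf n\ge\rho$ on $\partial\Omega$. This gives
\begin{equation}\label{eq-local}
\int_\Omega|u_B-b|^2+\int_{\partial\Omega}|u_B-b|^2\le C\sum_{v\in B}\int_\Omega|\nabla u_v|^2 .
\end{equation}

Suppose that $Y>0$, so that $b_j\ne0$. Let $\chi(v)=(1-\dist(j,v)/L)_+$ and $e=\chi b$. For $y\in[-\rho/2,\rho/2]^B$, let $y'=y+te$ be the point where the ray from $y$ in direction $e$ leaves $\Omega$. Since $e_j=b_j$ and $|y'_j|\le1$, we have $t\le2/|b_j|$. There is an $i$ such that $y'\in F_i$ and $\ell_i(e)>0$. Then $N_{a_i}$ meets the support of $\chi$, so $a_i\in B(j,L)$ and $\ell_i$ involves only coordinates in $B$. By \eqref{eq-ell}, $\ell_i(y)\le1/2$, and therefore
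\[
\ell_i(e)\ge\frac1{2t}\ge\frac{|b_j|}4 .
\]
On the other hand, \eqref{eq-ell} gives $|\ell_i(e)-\chi(a_i)\ell_i(b)|\le\|b\|_\infty/(\rho L)\le\|b\|_\infty/60$. Hence
\[
Y\le4|\ell_i(b)|\le4|\ell_i(u(y'))|+4\rho^{-1}|u_B(y')-b| .
\]
The set of exit points $y'$ has the same projection along $e$ as the cube $[-\rho/2,\rho/2]^B$. Its surface measure is thus at least $c$. (If $|B|=1$, surface measure means counting measure.) Integrating the square of the last inequality over this set, we obtain
\begin{equation}\label{eq-exit}
Y^2\le C\int_{\partial\Omega}|u_B-b|^2+C\sum_{i:\,a_i\in B(j,L)}\int_{F_i\cap\Omega}\ell_i(u)^2 .
\end{equation}
This is trivially true when $Y=0$.

The volume of $\Omega$ is at most $C$, and $H$ oscillates by at most $C$ on $\Omega$. We may therefore insert the density $e^{-H}/Z$ in \eqref{eq-local} and \eqref{eq-exit}, and integrate over the coordinates off $B$. Each $\ell_i$ in \eqref{eq-exit} involves only coordinates in $B$, so surface measure on $F_i$ is the product of surface measure in $\R^B$ and Lebesgue measure in the other coordinates. The lemma follows.
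\end{proof}

We now remove the restriction to $\G_j$. Let $T$ be the map of Lemma \ref{lem-contract} with $S=B(j,L+3)$, $\tau=1-\rho$ and $z=0$. It sends $K$ into $\G_j$. The maps with parameter $\tau'\in[0,\tau]$ join $x$ to $Tx$ by a segment of length at most $C$, and each of them sends $\mu_\Lambda$ to a measure bounded by $C\mu_\Lambda$. Hence $\|u_v\circ T-u_v\|^2\le C\,\E|\nabla u_v|^2$. Together with Lemma \ref{lem-slice}, this shows that
\begin{equation}\label{eq-X}
X_j:=2|u_B-b\circ T|+Y\circ T\qquad\text{satisfies}\qquad\E X_j^2\le C\mathcal E_j .
\end{equation}
By the definition of $Y$, at every point of $K$ we have
\[
|u_j|\le\tfrac1{15}\max_{v\in B}|u_v|+X_j .
\]
Put $m_j=\max_{v\in\Lambda}e^{-\dist(j,v)/L}|u_v|$. As $e^2<15/2$, the last display gives $|u_j|\le m_j/2+X_j$. Since $e^{-\dist(k,j)/L}m_j\le m_k$, it follows that for every $k\in\Lambda$,
\[
m_k\le\tfrac12m_k+\max_je^{-\dist(k,j)/L}X_j .
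\]
Therefore $u_k^2\le m_k^2\le4\sum_je^{-2\dist(k,j)/L}X_j^2$. Summing over $k$, and using (A.2) and \eqref{eq-X}, we get $\E|u|^2\le C\sum_j\mathcal E_j$. Each site and each facet contributes to at most $C$ of the $\mathcal E_j$, and the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm-gap}}

Let $f$ be smooth with compact support, and let $u$ be given by Lemma \ref{lem-bochner} for $\varphi=f-\E f$. By \eqref{eq-div} applied to $fu$, and by Proposition \ref{prop-tangent},
\begin{equation}\label{eq-u}
\Var f=\E[u\cdot\nabla f],\qquad\sum_{v\in\Lambda}\|u_v\|_{H^1}^2\le C\Var f .
\end{equation}
Cauchy--Schwarz now gives \eqref{eq-poincare}.

Set $R=3r+1$. For each $v\in\Lambda$, let $f_v$ be any bounded smooth function that does not depend on the spins in $B(v,R)$. Consider the field with components $w_v=(f-f_v)u_v$. Then
\[
\Div w=u\cdot\nabla f+\sum_v(f-f_v)(\partial_vu_v-u_v\partial_vH).
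\]
For each $a$ such that $N_a$ meets $\Lambda$, pick $v(a)\in N_a\cap\Lambda$. On a facet with $a_i=a$, tangency allows us to subtract $(f-f_{v(a)})u$ from $w$. Hence, by \eqref{eq-ell},
\[
|\ell_i(w)|\le\rho^{-1}\sum_{v\in N_a\cap\Lambda}|f_{v(a)}-f_v|\,|u_v|\qquad\text{on }F_i .
\]
The function $f$ has disappeared, and $f_{v(a)}-f_v$ does not depend on the spins in $B(a,3r)$. So \eqref{eq-div} and Lemma \ref{lem-trace} give
\[
\E[u\cdot\nabla f]\le C\sum_v\|f-f_v\|\,\|u_v\|_{H^1}+C\sum_a\sum_{v\in N_a\cap\Lambda}\|f_{v(a)}-f_v\|\,\|u_v\|_{H^1}.
\]
We bound $\|f_{v(a)}-f_v\|$ by $\|f-f_{v(a)}\|+\|f-f_v\|$ and use Cauchy--Schwarz and \eqref{eq-u}. The result is
\begin{equation}\label{eq-pregap}
\Var f\le C\sum_{v\in\Lambda}\|f-f_v\|^2 .
\end{equation}

Finally, consider a general model. Approximate each $K_a$ by a decreasing sequence of polytopes in $[-1,1]^{N_a}$, and mollify each $U_a$. This preserves (A.0) and (A.1), and the corresponding measures converge to $\mu_\Lambda$ in total variation. Thus \eqref{eq-poincare} and \eqref{eq-pregap} hold for the general model, with the same test functions. By density in $L^2$, we may then take any $f\in L^2(\mu_\Lambda)$ and $f_v=P_vf$ in \eqref{eq-pregap}. This is \eqref{eq-gap}. \qed

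\section{Proofs of Theorems \ref{thm-decay} and \ref{thm-unique}}\label{sec-decay}

Subsection \ref{sec-cov} derives Theorem \ref{thm-decay} from \eqref{eq-gap}. In Subsection \ref{sec-slack} we compare boundary conditions whose slack is bounded below, and in Subsection \ref{sec-explore} we reduce Theorem \ref{thm-unique} to that case.

\subsection{From the spectral gap to decay of correlations}\label{sec-cov}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
We follow \cite{AALV,AAV}. By the Markov property, the orthogonal projections $P_v$ and $P_w$ commute when $\dist(v,w)>2R+2$. Color $\Lambda$ with $q=\gamma(2R+2)$ colors so that sites of the same color are farther apart than $2R+2$. List the projections, color by color, as $P_1,\dots,P_n$, and put $\Pi=P_n\cdots P_1$.

Let $h$ have mean zero. Set $h_k=P_k\cdots P_1h$ and $\epsilon_k=\|h_k-h_{k-1}\|$, so that $\sum_k\epsilon_k^2=\|h\|^2-\|\Pi h\|^2$. Fix $j$. The quantity $\|(1-P_j)h_k\|$ vanishes at $k=j$. At a later step $k$, it does not increase if $P_k$ commutes with $P_j$, and it increases by at most $\epsilon_k$ otherwise. Each projection fails to commute with at most $q$ others. Hence \eqref{eq-gap} gives
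\[
\|\Pi h\|^2\le C\sum_j\|(1-P_j)\Pi h\|^2\le Cq^2\big(\|h\|^2-\|\Pi h\|^2\big).
\]
That is, $\|\Pi h\|\le e^{-c}\|h\|$.

Now let $f$ have mean zero, and apply the projections to $f$ one color at a time. Suppose that the current function depends only on the spins in $A_1$. Projections whose blocks miss $A_1$ act trivially. The others produce a function of the spins within distance $2R+2$ of $A_1$. If their blocks miss $A'$, they fix $g$ and so do not change the inner product with $g$. Thus $\langle f,g\rangle=\langle\Pi^kf,g\rangle$ whenever $kq(2R+2)<\dist(A,A')$. Taking the largest such $k$ proves \eqref{eq-decay}.
\end{proof}

\subsection{Boundary conditions with uniform slack}\label{sec-slack}

\begin{lemma}\label{lem-ssm}
Let $\delta\in(0,1]$ and $\xi,\xi'\in\X(\Lambda,\delta)$. Let $W$ be a finite set containing every $v\notin\Lambda$ with $\dist(v,\Lambda)\le2$ and $\xi_v\ne\xi'_v$. If $|f|\le1$ and $f$ depends only on the spins in $A\subset\Lambda$, then
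\[
|\mu_\Lambda^\xi(f)-\mu_\Lambda^{\xi'}(f)|\le C_\delta|W|e^{-c_\delta\dist(A,W)},
\]
where the constants may also depend on $\delta$.
\end{lemma}
\begin{proof}
We first recenter. Put $\epsilon=\delta\rho/2$, and let $x^*$ equal $(1-\epsilon)\xi$ on $\Lambda$ and $\xi$ elsewhere. Then $s_a(x^*)\ge\epsilon$ whenever $N_a$ meets $\Lambda$. Define a new model by
\[
K'_a=\{y\in[-1,1]^{N_a}:x^*+2\one_\Lambda y\in K_a\},\qquad U'_a(y)=U_a(x^*+2\one_\Lambda y).
\]
It satisfies (A.0) and (A.1) with parameters $2M$ and $\epsilon\rho/2$. The map $y\mapsto x^*+2y$ sends its zero-boundary measure to $\mu_\Lambda^\xi$. In particular, the slice $\K_\Lambda^\xi$ has positive volume, and Theorem \ref{thm-decay} holds for $\mu_\Lambda^\xi$ with constants depending on $\delta$. By concavity, if $N_a$ meets $\Lambda$ and $y$ has slack $t$ at $a$ in the new model, then $s_a(x^*+2y)\ge t\epsilon$.

Let $S$ be the set of $a$ such that $N_a$ meets both $W$ and $\Lambda$. We may assume that $S\neq\emptyset$. Lemma \ref{lem-contract}, applied to the new model with $\tau=1/(2|S|)$, yields
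\begin{equation}\label{eq-room}
\mu_\Lambda^\xi\big(s_a\ge\epsilon/(8|S|)\text{ for all }a\in S\big)\ge c_\delta .
\end{equation}
Suppose for now that $\|\xi-\xi'\|_\infty\le\rho\epsilon/(8|S|)$. Let $w^\xi$ and $w^{\xi'}$ be the unnormalized densities $e^{-H_\Lambda}\one_\K$ on $\R^\Lambda$ for the two boundary conditions. On $\K_\Lambda^\xi$, the function $\psi=\min(1,w^{\xi'}/w^\xi)$ depends only on the spins within distance $2$ of $W$. On the event in \eqref{eq-room}, replacing $\xi$ by $\xi'$ violates no constraint and changes $H_\Lambda$ by at most $M$. Hence $\mu_\Lambda^\xi(\psi)\ge c_\delta e^{-M}$. Let $\pi$ be the probability measure with density proportional to $\min(w^\xi,w^{\xi'})$. Then
\[
|\pi(f)-\mu_\Lambda^\xi(f)|=\frac{|\Cov_{\mu_\Lambda^\xi}(f,\psi)|}{\mu_\Lambda^\xi(\psi)}\le C_\delta e^{-c_\delta\dist(A,W)} .
\]
The same bound holds with $\xi'$ in place of $\xi$. For general $\xi,\xi'$, note that $\X(\Lambda,\delta)$ is convex, and cut the segment from $\xi$ to $\xi'$ into at most $C_\delta|W|$ sufficiently short pieces.
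\end{proof}

\begin{lemma}\label{lem-limit}
As $\Lambda\uparrow V$, the measures $\mu_\Lambda$ converge, in total variation on every finite set, to a Gibbs measure $\mu$ that satisfies \eqref{eq-decay}. If $\Lambda\supset B(o,n)$, $|f|\le1$, and $f$ depends only on the spins in $B(o,n/2)$, then $|\mu_\Lambda(f)-\mu(f)|\le Ce^{-cn}$.
\end{lemma}
\begin{proof}
Let $f$ depend on the spins in $A\subset\Lambda$, with $|f|\le1$, and let $v\in\Lambda\setminus A$. By Lemma \ref{lem-contract} with $S=\{v\}$, $\tau=1-\rho/2$ and $z=0$, the event $\{|x_v|\le\rho/2\}$ has $\mu_\Lambda$-probability at least $c$. By Theorem \ref{thm-decay}, conditioning on it changes the mean of $f$ by at most $Ce^{-c\dist(v,A)}$. The conditioned measure is a mixture of measures $\mu^\xi_{\Lambda\setminus\{v\}}$, where $\xi\in\X(\Lambda\setminus\{v\},1/2)$ vanishes except at $v$. So Lemma \ref{lem-ssm} gives
\[
|\mu_\Lambda(f)-\mu_{\Lambda\setminus\{v\}}(f)|\le Ce^{-c\dist(v,A)} .
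\]
Removing the sites outside $B(o,n)$ one at a time and using (A.2), we obtain the convergence and its rate. Both the Gibbs property and \eqref{eq-decay} can be tested on bounded local functions, so they pass to the limit.
\end{proof}

\subsection{Finding a boundary with uniform slack}\label{sec-explore}

Fix $o\in V$ and a large integer $N$. Put
\[
n=\lfloor N/4\rfloor,\qquad\Lambda=B(o,N),\qquad\nu=\mu_\Lambda^\xi\quad\text{with }\xi\in\X(\Lambda,e^{-\alpha n/4}),
\]
and let $\G=\X(\Lambda,e^{-\alpha n/2})$, viewed as an event. We first show that tight constraints are rare.

\begin{lemma}\label{lem-peierls}
For $N\ge C$, we have $\nu(\G^c)\le Ce^{-cn}$. Moreover, if $S\subset B(o,2n+1)$ and the sets $N_a$, $a\in S$, are disjoint, then for all $\eta\in(0,1)$,
\[
\nu\big(\G\cap\{s_a\le\eta\text{ for all }a\in S\}\big)\le(C\eta)^{|S|}.
\]
\end{lemma}
\begin{proof}
Let $t=e^{-\alpha n/4}$. By concavity, the map $x\mapsto(1-t)x+t\xi$ sends the slice into $\G$. Hence $\nu(\G)\ge(1-t)^{|\Lambda|}e^{-Ct|\Lambda|}$, and the first claim follows from (A.2).

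Let $\mathcal A$ be the event in the second claim, and put $\Sigma=\bigcup_{a\in S}N_a$. Take $T$ from Lemma \ref{lem-contract}, with the set $\Sigma$, with $\tau=1/2$, and with $z\in[-\rho/2,\rho/2]^\Sigma$ extended by zero. For $a\in\partial\Lambda$, the set $N_a$ is at distance at least $2n-3$ from $\Sigma$. So $T$ changes $s_a$ by at most $\rho^{-1}e^{-\alpha(2n-3)}\le e^{-\alpha n/2}$. The other constraints are preserved by Lemma \ref{lem-contract}(a). Thus $T\mathcal A$ lies in the slice, and $\nu(\mathcal A)\le C^{|S|}\nu(T\mathcal A)$.

Let $\Theta=\prod_{a\in S}\{y\in K_a:s_a(y)\le\eta\}\subset\R^\Sigma$. The factor indexed by $a$ has volume $(1-(1-\eta)^{|N_a|})\operatorname{vol}K_a\le C\eta$. Since $Tx=(x+z)/2$ on $\Sigma$, we get
\[
\nu(\mathcal A)\le C^{|S|}\,\nu(2x_\Sigma-z\in\Theta).
\]
Averaging over $z$ uniform in $[-\rho/2,\rho/2]^\Sigma$ bounds the right side by $C^{|S|}\rho^{-|\Sigma|}\operatorname{vol}\Theta$.
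\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Let $\delta>0$ be a small constant, chosen below, and sample $x$ from $\nu$. Start from $\Lambda_0=B(o,2n)$. Given $\Lambda_k$, look for $a\in\partial\Lambda_k$ with $\mu^x_{\Lambda_k}(s_a)<\delta$. If there is one, take the first in a fixed order, call it \emph{examined}, and set $\Lambda_{k+1}=\Lambda_k\setminus N_a$. Otherwise stop, and call the final set $\Lambda_*$. The procedure terminates, and no vertex is examined twice. Each decision uses only the spins outside the current set. Therefore, given the history up to step $k$ and the spins off $\Lambda_k$, the law of $x$ is $\mu^x_{\Lambda_k}$.

Let $\xi_*$ be the barycenter of $\mu^x_{\Lambda_*}$. It lies in the slice $\K^x_{\Lambda_*}$, and Jensen's inequality gives $s_a(\xi_*)\ge\delta$ for all $a\in\partial\Lambda_*$. Thus $\mu^x_{\Lambda_*}=\mu^{\xi_*}_{\Lambda_*}$ with $\xi_*\in\X(\Lambda_*,\delta)$. Let $|f|\le1$ depend only on the spins in $B(o,n/2)$. On the event $\Lambda_*\supset B(o,n)$, Lemma \ref{lem-ssm} with $\xi'=0$ and Lemma \ref{lem-limit} give
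\begin{equation}\label{eq-good}
|\mu^x_{\Lambda_*}(f)-\mu(f)|\le C_\delta\gamma(2n+2)e^{-c_\delta n/2}+Ce^{-cn}.
\end{equation}

We next bound the probability that $\Lambda_*\not\supset B(o,n)$. Every examined vertex lies in $B(o,2n+1)$. It is either at distance at least $2n$ from $o$, or within distance $2$ of a previously examined vertex. So on this event there is a sequence of $m=\lceil n/2\rceil$ distinct examined vertices with consecutive distances at most $2$. There are at most $\gamma(2n+1)\gamma(2)^m$ possible sequences. Fix one of them. If all its vertices are examined, then one of the following occurs.
\begin{itemize}
\item At least $m/2$ of them have $s_a\le\sqrt\delta$. Among these, at least $m/(2\gamma(2))$ have disjoint neighborhoods. By Lemma \ref{lem-peierls}, for small $\delta$ the probability that this happens together with $\G$ is at most $2^m(C\sqrt\delta)^{m/(2\gamma(2))}$.
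\item At least $m/2$ of them are examined and have $s_a>\sqrt\delta$. At the step when $a$ is examined, the conditional probability that $s_a>\sqrt\delta$ is at most $\sqrt\delta$, by Markov's inequality. After that step, $s_a$ is known. Hence, for a fixed set $S'$, the product of $\delta^{-1/2}\one_{\{s_a>\sqrt\delta\}}$ over the vertices of $S'$ examined so far is a supermartingale. This case therefore has probability at most $2^m\delta^{m/4}$.
\end{itemize}
Choose $\delta=\delta(\rho,M,\gamma)$ so that both bounds are at most $(2\gamma(2))^{-m}$. Then
\[
\nu\big(\Lambda_*\not\supset B(o,n)\big)\le\nu(\G^c)+2\gamma(2n+1)2^{-m}\le Ce^{-cn}.
\]
With \eqref{eq-good} and (A.2), this gives $|\nu(f)-\mu(f)|\le Ce^{-cn}$. Since $n\ge N/5$ for large $N$, we have proved \eqref{eq-mixing} for the ball of radius $N$. Bounded $N$ is covered by enlarging $C$.

If $\nu'$ is a tempered Gibbs measure, then integrating \eqref{eq-mixing} over $\xi\sim\nu'$ and letting the radius tend to infinity shows that $\nu'=\mu$. Finally, apply Lemma \ref{lem-peierls} with $o=a$, $\xi=0$ and $S=\{a\}$, and let $N\to\infty$. This gives $\mu(s_a\le\eta)\le C\eta$ for all $a$, so $\mu$ is tempered.
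\end{proof}

\section{An example: packing bodies}\label{sec-packing}

In \cite{GR}, correlation decay is understood uniformly over all boundary conditions. Example \ref{ex-line} shows that this is too much to ask in general. It does hold for packing constraints.

Let the spins be $t_v\in[0,1]$, subject to $t_{N_a}\in J_a$ for all $a$. Here $J_a\subset[0,1]^{N_a}$ is closed and convex, contains $[0,2\rho]^{N_a}$, and is down-closed: if $t\in J_a$ and $0\le t'\le t$, then $t'\in J_a$. We allow convex Lipschitz potentials as before. This class contains all polytopes defined by local inequalities $\sum_vc_vt_v\le1$ with bounded nonnegative coefficients. The variables $x_v=t_v-\rho$ satisfy (A.0) and (A.1).

\begin{cor}\label{cor-packing}
On a graph satisfying (A.2), a packing model has exactly one Gibbs measure $\mu$. For every $\xi$ whose slice in $B(o,n)$ has positive volume, and every $f$ with $|f|\le1$ that depends only on the spins in $B(o,n/20)$,
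\[
|\mu^\xi_{B(o,n)}(f)-\mu(f)|\le Ce^{-cn}.
\]
\end{cor}
\begin{proof}
Consider a slice in $B(a,3)$ of positive volume. Since the constraints are down-closed, it contains the configuration $z$ with $t_v=\rho$ on $N_a$ and $t_v=0$ on the rest of $B(a,3)$. We have $s_a(z)=1$, so the map $x\mapsto(1-\eta)x+\eta z$ sends the slice into $\{s_a\ge\eta\}$. The conditional probability of $\{s_a<\eta\}$ is therefore at most $C\eta$. Consequently, under $\mu^\xi_{B(o,n)}$, the configuration lies in $\X(B(o,n-4),e^{-c(n-4)})$ except with probability $C\gamma(n)e^{-cn}$. Conditioning on the spins outside $B(o,n-4)$ and applying \eqref{eq-mixing} gives the estimate. Uniqueness follows by integrating it over $\xi$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-bochner}}

Let $\Psi:\R\to[0,\infty)$ be smooth and convex, vanish exactly on $(-\infty,0]$, and grow superlinearly. For $k\ge1$, put $H_k=H+k\sum_i\Psi(\ell_i-1)$. Let $\pi_k$ be the probability measure on $\R^\Lambda$ with density proportional to $e^{-H_k}$. On $K$ we have $\pi_k=\pi_k(K)\mu_\Lambda$, and $\pi_k(K)\to1$. The second moments of the $\pi_k$ are bounded. By \cite{KLS,Bob}, their Poincar\'e constants are bounded by some $C_\Lambda$, which may depend on the model and on $\Lambda$ but not on $k$.

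Let $\mathcal L_k=\Delta-\nabla H_k\cdot\nabla$. The set $\{\mathcal L_k\psi:\psi\in C_c^\infty\}$ is dense in the space of functions of mean zero in $L^2(\pi_k)$; see \cite[Lemma 3]{CFM}. Choose $\psi_k\in C_c^\infty$ with
\[
\|\mathcal L_k\psi_k+\varphi-\pi_k(\varphi)\|_{L^2(\pi_k)}\le1/k,
\]
and set $u^{(k)}=\nabla\psi_k$. Integration by parts gives Bochner's formula,
\[
\pi_k\big((\mathcal L_k\psi_k)^2\big)=\pi_k\big(|\nabla u^{(k)}|^2\big)+\pi_k\big(u^{(k)}\cdot\nabla^2H_k\,u^{(k)}\big).
\]
The last term is nonnegative, so $\pi_k(|\nabla u^{(k)}|^2)\le\E\varphi^2+o(1)$. The Poincar\'e inequality gives $\pi_k(|u^{(k)}|^2)\le C_\Lambda\pi_k((\mathcal L_k\psi_k)^2)$. Thus a subsequence of $u^{(k)}$ converges weakly in $H^1(K;\R^\Lambda)$ to some $u$ with $\E|\nabla u|^2\le\E\varphi^2$.

For $f\in C_c^\infty(\R^\Lambda)$ we have $\pi_k(u^{(k)}\cdot\nabla f)=-\pi_k(f\mathcal L_k\psi_k)\to\E[f\varphi]$. The contribution of $K^c$ to the left side tends to zero by Cauchy--Schwarz. Hence $\E[u\cdot\nabla f]=\E[f\varphi]$. By \eqref{eq-div}, this says that
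\[
\E[f(\Div u+\varphi)]=\sum_i\int f\,\ell_i(u)\,d\sigma_i .
\]
Taking $f$ supported in the interior of $K$ shows that $\Div u=-\varphi$. General $f$ then shows that $\ell_i(u)=0$ almost everywhere on each $F_i$. \qed

\end{document}
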